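\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{atheorem}{Theorem}
\renewcommand{\theatheorem}{\Alph{atheorem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\alph*)}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\dang}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\Car}{\mathrm{Car}}
\DeclareMathOperator{\ch}{ch}

\title[Haar shifts with arbitrary measures]{Convex body domination and matrix weighted estimates for Haar shifts with arbitrary measures}
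\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a pointwise convex body domination for Haar shifts over an arbitrary Radon measure, extending a theorem of Benito-de la Cigo\~na, Borges, D'Emilio, Pasquariello and Wagner for balanced measures. For a matrix $A_p$ weight $W$, we give necessary and sufficient conditions for an individual shift to be bounded on $L^p(W)$. The norm estimate has the optimal power of $[W]_{A_p}$, is linear in the complexity, and does not depend on the ambient dimension. Two phenomena appear that are absent from the balanced theory. For $p\neq2$, uniform bounds on the blocks of the shift must be supplemented by a Carleson condition. For $p=2$, the power $3/2$ is attained already by scalar weights.
\end{abstract}

\maketitle

\section{Introduction and main results}

Over a doubling measure, Haar shifts are dominated by sparse operators, and their sharp weighted bounds follow from this fact \cite{Lerner,NPTV}. Martingale multipliers behave in the same way over every measure \cite{TTV,Lacey}, but shifts of positive complexity do not. L\'opez-S\'anchez, Martell and Parcet \cite{LSMP} found the condition under which all shifts are of weak type $(1,1)$. In current terminology, a measure $\mu$ and a Haar system $\{h_Q\}$ are \emph{balanced} if $\|h_Q\|_1\|h_Q\|_\infty\lesssim1$ and $m(Q):=\|h_Q\|_1^2$ is comparable to $m(\widehat Q)$, where $\widehat Q$ is the parent of $Q$. Conde-Alonso, Pipher and Wagner \cite{CPW} showed that the usual sparse bound can fail even then, and replaced it by one in which nearby cubes interact.

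Benito-de la Cigo\~na, Borges, D'Emilio, Pasquariello and Wagner \cite[Theorem A]{BBDPW} made this bound pointwise and vector valued. Write $\ang f_Q$ for the $\mu$-average of $f:\R^n\to\R^d$ on $Q$, and $\dang f_Q=\{\ang{\psi f}_Q:\|\psi\|_\infty\le1\}$. For a balanced pair, a shift $T$ of complexity $(s,t)$ and $f$ supported in a dyadic cube $Q_0$, they found a sparse family $\mc S$ such that, on $Q_0$,
\begin{equation}\label{old dom}
Tf\in C\sum_{Q\in\mc S}\dang f_Q\1_Q+C\sum_{\substack{J,K\in\mc S\\ \operatorname{dist}_\D(J,K)\le s+t+2}}\sqrt{m(J)m(K)}\,\dang f_J\frac{\1_K}{\mu(K)},
\end{equation}
with $C$ exponential in the complexity. They deduced that
\begin{equation}\label{old weighted}
\|T\|_{L^p(W)}\lesssim[W]_{A_p^{s+t}}^{1/p}[W]_{A_p}^{\nu},\qquad \nu:=1+\frac1{p-1}-\frac2p=\frac1{p'}+\frac1{p(p-1)},
\end{equation}
where $[W]_{A_p^{s+t}}\ge[W]_{A_p}$ is a characteristic involving pairs of nearby cubes.

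The power $\nu+1/p$ first appeared in \cite{NPTV} for $p=2$ and in \cite{CIM} for all $p$. It is now known to be optimal for the Hilbert transform, by Domelevo, Petermichl, Treil and Volberg \cite{DPTV} for $p=2$ and by Jiao, Quan, Wu and Xie \cite{JQWX} in general. Gon\c calves and Lorist \cite{GL} obtained the sharp scalar estimates for balanced measures. For the dyadic Hilbert transform, balance between siblings suffices \cite{BCPW,DLWW}. Laukkarinen and Lorist \cite{LL} showed that classical sparse form bounds imply their convex body versions. To our knowledge, the known sparse bounds for nondoubling shifts all rest on hypotheses that make the blocks of the shift uniformly bounded on both $L^1(\mu)$ and $L^\infty(\mu)$. In this paper we assume only that the shift is bounded on $L^2(\mu)$.

Let $\mu$ be any Radon measure on $\R^n$. Let $\D$ be the dyadic cubes of positive measure, and $\D_j(P)$ the descendants of $P$ of order $j$. Put
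\[
\E_Qf=\ang f_Q\1_Q,\qquad \Delta_P^j=\sum_{J\in\D_{j+1}(P)}\E_J-\sum_{J\in\D_j(P)}\E_J .
\]
A \emph{shift of complexity $(s,t)$} is an operator $T=\sum_{P\in\D}T_P$ whose \emph{blocks} satisfy
\[
T_P=\Delta_P^tT_P\Delta_P^s,\qquad \|T_P\|_{L^2(\mu)}\le1 .
\]
By orthogonality, the second condition just says that $\|T\|_{L^2(\mu)}\le1$. Up to this normalization, the class contains martingale multipliers and the Haar shifts of \cite{LSMP,CPW,BBDPW}, for every Haar system. Shifts act on vector functions componentwise. We set
\[
\kappa=1+\max\{s,t\},\qquad M_q=\sup_P\|T_P\|_{L^q(\mu)}\in[0,\infty].
\]
An \emph{entry} is a pair $(J,K)\in\D_{s+1}(P)\times\D_{t+1}(P)$ for some $P$. With $\tau_{J,K}=\ang{T_P\1_J,\1_K}$, the function $Tf$ is the sum of $\tau_{J,K}\ang f_J\1_K/\mu(K)$ over all entries. Such series are summed in the order of the size of $P$.

\begin{atheorem}\label{thm A}
Let $\mu$ be a Radon measure, $T$ a shift, and $f\in L^2(\mu;\R^d)$ supported in $Q_0\in\D$. There are a family $\mc S\subset\D$, which is a union of $3\kappa$ families that are $\frac12$-sparse, and a set $\mc E$ of entries, such that
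\begin{equation}\label{new dom}
Tf\in C\sum_{Q\in\mc S}\dang f_Q\1_Q+\sum_{(J,K)\in\mc E}\tau_{J,K}\ang f_J\frac{\1_K}{\mu(K)}\qquad\text{a.e. on }Q_0 .
\end{equation}
They can be chosen as follows.
\begin{enumerate}
\item In general, $C=41d^2$ and every $(J,K)\in\mc E$ has $J\in\mc S$ or $K\in\mc S$.
\item If $M_1,M_\infty<\infty$, then $C=(41+8M_1+16M_\infty)d^2$ and every $(J,K)\in\mc E$ has both $J\in\mc S$ and $K\in\mc S$.
\item If the kernel of each $T_P$ is bounded by $M/\mu(P)$, then $C=(41+32M)d^2$ and $\mc E=\emptyset$.
\end{enumerate}
In \textup{(b)} and \textup{(c)} it suffices that $f\in L^1(\mu;\R^d)$.
\end{atheorem}

Part (a) applies to shifts that are not of weak type $(1,1)$, and even to shifts that are bounded on $L^q(\mu)$ only for $q=2$. In it, ``or'' cannot be replaced by ``and'' (Remark \ref{or and}). Part (b) contains \eqref{old dom} (Remark \ref{balanced}), and (c) is the case of $L^1$ normalized shifts treated in \cite{BBDPW}.

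We turn to weights. For $1<p<\infty$ and a dyadic matrix weight $W\in A_p$, let
\[
\fB=\sup_P\|T_P\|_{L^p(W)} .
\]
This is the analogue of $[W]_{A_p^{s+t}}^{1/p}$ for a single shift. When $p\ne2$ we need a second constant. Suppose that $p>2$ and let $\Phi(y)=\min\{|y|,|y|^2\}$. For a scalar weight $\sigma$ and $\lambda>0$ define
\begin{equation}\label{alpha}
\alpha_P(\sigma,\lambda)=\sup_{\phi\in L^1(P)}\int_P\bigg[\Phi\Big(\frac{T_P\phi}{\lambda}\Big)-|\phi|-|\phi|^p\Big(\frac{\ang\sigma_P}{\sigma}\Big)^{p-1}\bigg]d\mu\ \ge0 .
\end{equation}
This is a finite dimensional problem: by H\"older's inequality, it suffices to consider scalar functions $\phi$ that are a multiple of $\sigma$ on each cube of $\D_{s+1}(P)$. Let $\fC$ be the infimum of those $\lambda$ for which
\begin{equation}\label{carleson}
\sum_{P\subseteq Q}\alpha_P\big(|W^{-1/p}e|^{p'},\lambda\big)\le\mu(Q)\qquad\text{for all }Q\in\D,\ e\in\R^d\setminus\{0\}.
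\end{equation}
For $p<2$, define $\fC$ in the same way from $(T^*,W^{-p'/p},p')$. For $p=2$, set $\fC=0$.

\begin{atheorem}\label{thm B}
Let $\mu$ be a Radon measure, $T$ a shift, $1<p<\infty$ and $W\in A_p$. Then $T$ is bounded on $L^p(W)$ if and only if $\fB+\fC<\infty$. More precisely,
\begin{equation}\label{upper}
\|T\|_{L^p(W)}\lesssim_{p,d}\kappa\Big(\fB+(1+\fC)[W]_{A_p}^{1/p}\Big)[W]_{A_p}^{\nu},
\end{equation}
and conversely
\begin{equation}\label{lower}
\fB\le2[W]_{A_p}^{1/p}\|T\|_{L^p(W)},\qquad \fC\le C(p,d,[W]_{A_p})\,\kappa\,\|T\|_{L^p(W)} .
\end{equation}
\end{atheorem}

In particular, for every measure and every shift,
\begin{equation}\label{p=2}
\|T\|_{L^2(W)}\lesssim_d\kappa\big(\fB[W]_{A_2}+[W]_{A_2}^{3/2}\big).
\end{equation}
For $p=2$ the novelty lies in this estimate, since the qualitative statement also follows from the unconditionality of martingale differences. Two weight testing theorems \cite{NTV,BCTW,Vuorinen} also allow general measures, but they test sums of blocks over all scales. The constants $\fB$ and $\fC$ involve no cancellation between scales.

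There are two simple bounds for $\fC$. Since $\Phi(y)\le|y|$, we have $\fC\le M_1$ for $p>2$, and hence $\fC\le M_\infty$ for $p<2$. Since $\Phi(y)\le y^2\le|y|+|y|^p$ for $p>2$, we have $\fC\le1$ if $W=1$. Thus
\begin{equation}\label{unweighted}
T\text{ is bounded on }L^p(\mu)\text{ if and only if }M_p<\infty,
\end{equation}
which can also be derived from the Burkholder--Rosenthal inequality.

\begin{corollary}\label{cor}
Suppose that $M_1,M_\infty\le1$, $1<p<\infty$ and $W\in A_p$. Then $T$ is bounded on $L^p(W)$ if and only if $\fB<\infty$, and
\[
\|T\|_{L^p(W)}\lesssim_{p,d}\kappa\big(\fB+[W]_{A_p}^{1/p}\big)[W]_{A_p}^\nu .
\]
If $d=1$, the exponent $\nu$ can be replaced by $\max\{1,\frac1{p-1}\}-\frac1p$.
\end{corollary}

This contains \cite[Corollaries 1.1 and 1.2]{BBDPW}, and in particular \eqref{old weighted}. It also contains the bound $[w]_{A_p^{s+t}}^{\max\{1,1/(p-1)\}}$ of \cite{GL}, though not the mixed $A_p$--$A_\infty$ form proved there. Our linear dependence on $\kappa$ is relative to the norms of the blocks. If one only assumes that the Haar coefficients of $T$ are bounded, then even $\|T\|_{L^2(\mu)}$ can be exponential in $\kappa$. We do not claim that linear growth is optimal.

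The last result shows that the powers in Theorem \ref{thm B} are the right ones, and that $\fC$ cannot be omitted.

\begin{atheorem}\label{thm C}
There are atomless measures on $\R$, shifts with $\kappa=2$, and weights with the following properties. Here $L$ is any sufficiently large integer, and the implicit constants depend only on $p$.
\begin{enumerate}
\item For $1<p<\infty$ and any $A\ge16$, with $d=2$ and $M_1,M_\infty\le1$,
\[
[W]_{A_p}\lesssim L,\qquad\fB\lesssim AL^{1/p},\qquad\|T\|_{L^p(W)}\gtrsim AL^{1/p+\nu}.
\]
\item For $p=2$, with a scalar weight,
\[
[w]_{A_2}\lesssim L,\qquad\fB\lesssim L^{1/2},\qquad\|T\|_{L^2(w)}\gtrsim L^{3/2}.
\]
\item For $p\ne2$, with a scalar weight $w\in A_p$: the shift is bounded on $L^q(\mu)$ for all $1<q<\infty$ and $\fB<\infty$, but the shift is unbounded on $L^p(w)$.
\end{enumerate}
\end{atheorem}

By (b), the linear scalar $A_2$ bound in Corollary \ref{cor} does not extend to general shifts, and \eqref{p=2} is sharp already for $d=1$. For fixed $A$, the exponent in (a) is the one found in \cite{DPTV,JQWX}. What (a) adds is the joint dependence on $\fB$, together with a short proof.

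\subsection{Outline of the paper}
Section \ref{sec 2} collects the tools. Theorem \ref{thm A} is proved in Section \ref{sec 3}. Section \ref{sec 4} contains the proofs of \eqref{upper} and Corollary \ref{cor}. In Section \ref{sec 5} we prove \eqref{lower} and Theorem \ref{thm C}.

\section{Preliminaries}\label{sec 2}

\subsection{Shifts and separated scales}
As in \cite{HPTV,BBDPW}, we separate scales. Split $\D$ into $\kappa$ \emph{lattices} $\mc L$ according to the generation modulo $\kappa$, and put $T^{\mc L}=\sum_{P\in\mc L}T_P$. We write $\mc L(Q)$ for the cubes of $\mc L$ contained in $Q$. For $P\in\mc L$ let
\[
\ch(P)=\D_\kappa(P),\qquad\DD_P=\sum_{J\in\ch(P)}\E_J-\E_P .
\]
The projections $\DD_P$, $P\in\mc L$, are mutually orthogonal, and $T_P=\DD_PT_P\DD_P$. The norm of $T_P$ on $L^q(\mu;\R^d)$ equals its scalar norm for $q=1,2,\infty$.

The next lemma is a form of the $L^2$ estimate in Gundy's decomposition, which was brought to this subject in \cite{LSMP,CPW}. We prove it by a standard convexity argument.

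\begin{lemma}\label{good part}
Let $Q\in\mc C\subset\mc L(Q)$, $1\le j\le\kappa$ and $u\in L^1(Q;\R^d)$. For $P\in\mc C$ let $B_P$ be a union of cubes of $\D_j(P)$, and assume that the sets $B_P$ are pairwise disjoint. Assume that the average of $|u|$ is at most $a$ on each $P\in\mc C$, and on each $J\in\D_j(P)$ outside $B_P$. Then the functions
\begin{equation}\label{uP}
u_P=\sum_{J\in\D_j(P),\ J\not\subset B_P}\ang u_J\1_J-\ang u_P\1_P
\end{equation}
satisfy $|u_P|\le2a$ and $\sum_{P\in\mc C}\|u_P\|_2^2\le3a^2\mu(Q)$.
\end{lemma}

\begin{proof}
The first claim is clear. Let $H(y)=|y|^2$ for $|y|\le a$ and $H(y)=2a|y|-a^2$ otherwise. This function is convex and $C^1$, and $0\le H(y)\le2a|y|$. The quantity $H(y)-H(z)-\nabla H(z)\cdot(y-z)$ is nonnegative, and equals $|y-z|^2$ if $|y|,|z|\le a$. Take $y=\ang u_J$ and $z=\ang u_P$, multiply by $\mu(J)$ and sum over $J\in\D_j(P)$. The linear terms cancel, and Jensen's inequality gives
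\[
\int_{P\setminus B_P}|u_P|^2\,d\mu\le\sum_{J\in\ch(P)}H(\ang u_J)\mu(J)-H(\ang u_P)\mu(P).
\]
The right side is nonnegative for every $P\in\mc L(Q)$. Its sum over these cubes telescopes, and is at most $2a\int_Q|u|\,d\mu\le2a^2\mu(Q)$. The disjoint sets $B_P$, on which $|u_P|\le a$, contribute at most $a^2\mu(Q)$.
\end{proof}

\subsection{Sparse families and convex bodies}
A family $\mc S$ is \emph{$\eta$-sparse} if there are disjoint sets $E_Q\subset Q$, $Q\in\mc S$, with $\mu(E_Q)\ge\eta\mu(Q)$. For nonnegative numbers $\beta_P$ we write
\[
\|\beta\|_{\Car}=\sup_{Q\in\D}\frac1{\mu(Q)}\sum_{P\subseteq Q}\beta_P .
\]
If $\beta$ is supported in $\mc L(Q_*)$, it suffices to test $Q\in\mc L(Q_*)$, as one sees by passing to maximal cubes. The same applies to the weighted packing conditions below.

Suppose that to each $Q\in\mc L$ we attach a disjoint family $\mc R(Q)\subset\mc L(Q)$ of total measure at most $\mu(Q)/2$. The \emph{corona} $\mc C(Q)$ consists of the cubes of $\mc L(Q)$ that lie in no member of $\mc R(Q)$. The \emph{stopping family} generated by $Q_*\in\mc L$ is the smallest family that contains $Q_*$ and contains $\mc R(Q)$ whenever it contains $Q$. It is $\frac12$-sparse, with $E_Q=Q\setminus\bigcup\mc R(Q)$, and its coronas partition $\mc L(Q_*)$. Almost every point lies in finitely many of its cubes.

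\begin{lemma}\label{coordinates}
For $f\in L^1(Q;\R^d)$ there are a matrix $D$ and $u\in L^1(Q;\R^d)$ such that $f=Du$ a.e. on $Q$, $\ang{|u|}_Q\le1$, and $Dy\in d^2|y|\dang f_Q$ for all $y\in\R^d$.
\end{lemma}

\begin{proof}
Let $e_1,\dots,e_d$ be orthonormal axes of the John ellipsoid of $\dang f_Q$, and let $a_i=\ang{|f\cdot e_i|}_Q$. By \cite[Section 3]{BBDPW}, following \cite{NPTV}, a vector $v$ with $|v\cdot e_i|\le a_i$ for all $i$ belongs to $d\dang f_Q$. Take $Dy=d\sum_ia_iy_ie_i$ and $u_i=f\cdot e_i/(da_i)$, with $u_i=0$ if $a_i=0$.
\end{proof}

\subsection{Matrix weights}
Weights $W$ are positive definite a.e., and both $W$ and $V=W^{-p'/p}$ are locally integrable. For matrices, $|\cdot|$ is the operator norm. We write $W\in A_p$ if
\[
[W]_{A_p}=\sup_{Q\in\D}\frac1{\mu(Q)^p}\int_Q\Big(\int_Q|W(x)^{1/p}W(y)^{-1/p}|^{p'}d\mu(y)\Big)^{p-1}d\mu(x)<\infty .
\]
We abbreviate this to $[W]$. Let $\|f\|_{L^p(W)}=\|W^{1/p}f\|_{L^p(\mu)}$. The norm $\|T\|_{L^p(W)}$ is the best constant in $|\ang{Tf,g}|\le C\|f\|_{L^p(W)}\|g\|_{L^{p'}(V)}$ for bounded, compactly supported $f$ and $g$. Unless stated otherwise, implicit constants depend only on $p$ and $d$.

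We use the following standard facts; see \cite{Goldberg} and \cite[Section 2.3]{BBDPW}. One has $[V]_{A_{p'}}^{1/p'}\sim[W]^{1/p}$. There are positive definite \emph{reducing matrices} such that
\[
|\mc W_Qe|^p\sim\ang{w_e}_Q,\qquad|\mc V_Qe|^{p'}\sim\ang{\sigma_e}_Q,\qquad|\mc W_Q\mc V_Q|\lesssim[W]^{1/p},
\]
where $w_e=|W^{1/p}e|^p$ and $\sigma_e=|W^{-1/p}e|^{p'}$. For $d=1$ we choose them so that the first two relations are equalities.

If the kernel of a scalar operator $S$ is bounded by $\1_K(x)\1_J(y)$, H\"older's inequality gives
\begin{equation}\label{kernel}
\|S\|_{L^p(W)}^p\le\int_K\Big(\int_J|W(x)^{1/p}W(y)^{-1/p}|^{p'}d\mu(y)\Big)^{p-1}d\mu(x).
\end{equation}
In particular $\|\E_Q\|_{L^p(W)}\le[W]^{1/p}$. Testing a scalar operator $S$ and its adjoint on functions $\phi e$, with $e\ne0$, shows that
\begin{equation}\label{directional}
\|S\|_{L^p(w_e)}\le\|S\|_{L^p(W)},\qquad\|S\|_{L^p(\sigma_e^{1-p})}=\|S^*\|_{L^{p'}(\sigma_e)}\le\|S\|_{L^p(W)} .
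\end{equation}
Taking $S=\E_Q$, we see that $w_e$ and $\sigma_e^{1-p}$ are scalar $A_p$ weights with characteristic at most $[W]$.

The following lemma goes back to Beznosova \cite{Beznosova}.

\begin{lemma}\label{little}
For a scalar weight $w$ and $\sigma=w^{1-p'}$, we have $\sum_{J\subseteq Q}\beta_J\ang\sigma_J^{1-p}\le4\|\beta\|_{\Car}\,w(Q)$.
\end{lemma}

\begin{proof}
By Jensen's inequality, $\ang\sigma_J^{1-p}\le\ang{w^{1/2}}_J^2$. Apply the dyadic Carleson embedding theorem in $L^2(\mu)$ to $w^{1/2}\1_Q$.
\end{proof}

Since $\ang w_J\le[w]_{A_p}\ang\sigma_J^{1-p}$, every $\frac12$-sparse family $\mc S$ satisfies
\begin{equation}\label{packing}
\sum_{R\in\mc S,\ R\subseteq Q}w_e(R)\lesssim[W]\,w_e(Q).
\end{equation}
Given vector functions $f$ and $g$, we write throughout
\[
F_Q=\ang{|\mc V_Q^{-1}f|}_Q,\qquad G_Q=\ang{|\mc W_Q^{-1}g|}_Q .
\]

\begin{lemma}\label{embedding}
Let $\beta_R\ge0$ satisfy $\sum_{R\subseteq Q}\beta_R\ang{w_e}_R\le B\,w_e(Q)$ for all $Q$ and $e$. Then $\sum_R\beta_RG_R^{p'}\lesssim B\|g\|_{L^{p'}(V)}^{p'}$.
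\end{lemma}

\begin{proof}
We use \cite[Theorem C]{BBDPW} with exponent $p'$, which says the following. Suppose that scalar weights $\rho_Q$ satisfy $\rho_Q/\ang{\rho_Q}_R\le A\rho_R/\ang{\rho_R}_R$ on $R$ whenever $R\subseteq Q$, and that
\[
\sum_{R\subseteq Q}\ang{\rho_Q}_R\ang{\rho_R}_R^{p'-1}\beta_R\le B'\rho_Q(Q)\qquad\text{for all }Q.
\]
Then $\sum_R\beta_R\ang{\rho_R^{1/p}|h|}_R^{p'}\lesssim_{p,A}B'\|h\|_{p'}^{p'}$.

As in \cite[Section 4]{BBDPW}, take $\rho_Q=|W^{1/p}\mc W_Q^{-1}|^p$ and $h=|W^{-1/p}g|$. Then $\ang{\rho_R}_R\sim1$ and $\rho_Q\le|\mc W_R\mc W_Q^{-1}|^p\rho_R\sim\ang{\rho_Q}_R\,\rho_R$, so $A\lesssim1$. Moreover $\rho_Q\sim\sum_ew_e$, where $e$ runs over the columns of $\mc W_Q^{-1}$, so $B'\lesssim B$.
\end{proof}

Apply \eqref{packing} and Lemma \ref{embedding} to $(W,p)$ and to $(V,p')$. For a $\frac12$-sparse family this gives the estimates of \cite{BBDPW}
\begin{equation}\label{FG}
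\sum_{Q\in\mc S}F_Q^p\mu(Q)\lesssim[W]^{\frac1{p-1}}\|f\|_{L^p(W)}^p,\qquad\sum_{Q\in\mc S}G_Q^{p'}\mu(Q)\lesssim[W]\,\|g\|_{L^{p'}(V)}^{p'} .
\end{equation}

\section{Pointwise convex body domination for arbitrary measures}\label{sec 3}

The arguments of \cite{Lacey,BBDPW} stop when a partial sum of $Tf$ becomes large, and this requires a weak $(1,1)$ bound. We first remove the entries that see a large average of $f$. What remains lies in $L^2$, and we stop on its partial sums instead.

\begin{proof}[Proof of Theorem \ref{thm A}]
Fix a lattice $\mc L$, and let $Q_*$ be its smallest cube containing $Q_0$. If $P\in\mc L$ strictly contains $Q_*$, then $T_Pf=\ang f_{Q_*}T_P\1_{Q_*}$, and this function is constant on $Q_*$. The other blocks of $T^{\mc L}$ annihilate $\1_{Q_*}$. Hence, on $Q_*$,
\begin{equation}\label{top}
\sum_{P\in\mc L,\ P\supsetneq Q_*}T_Pf=\ang{T^{\mc L}\1_{Q_*}}_{Q_*}\ang f_{Q_*}\in\dang f_{Q_*},
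\end{equation}
because $\|T^{\mc L}\|_{L^2(\mu)}\le1$.

\emph{The stopping cubes.} Fix $Q\in\mc L(Q_*)$ and write $f=Du$ on $Q$ as in Lemma \ref{coordinates}. Call a dyadic cube $J\subseteq Q$ \emph{heavy} if $\ang{|u|}_J>8$. Let $\mc C'$ consist of the cubes of $\mc L(Q)$ that lie in no heavy cube. For $P\in\mc C'$, let $B_P$ be the union of the heavy cubes of $\D_{s+1}(P)$.

A cube $P'\in\mc C'$ strictly inside $P$ lies in a cube of $\D_{s+1}(P)$ that is not heavy, so it misses $B_P$. The sets $B_P$ are therefore disjoint, and Lemma \ref{good part} applies with $a=8$ and $j=s+1$. Note that $T_Pu_P=T_P(u\1_{P\setminus B_P})$. Put
\[
\Gamma=\sum_{P\in\mc C'}T_Pu_P,\qquad\Psi=\sum_{P\in\mc C'}|T_P(u\1_{B_P})| .
\]
By orthogonality $\|\Gamma\|_2^2\le192\mu(Q)$, and by disjointness $\|\Psi\|_1\le M_1\mu(Q)$.

Call a dyadic cube $K\subseteq Q$ \emph{large} if $|\ang\Gamma_K|>40$. In cases (b) and (c), call it large also if $\ang\Psi_K>8M_1$; note that $M_1,M_\infty\le M$ in case (c). The heavy and large cubes together cover a set of measure at most
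\[
\Big(\frac18+\frac{192}{1600}+\frac18\Big)\mu(Q)<\frac12\mu(Q).
\]
Let $\mc R(Q)$ be the maximal cubes of $\mc L(Q)$ that lie in a heavy or large cube. Then $\mc C(Q)\subset\mc C'$. For $P\in\mc C(Q)$, let $A_P$ be the union of the large cubes of $\D_{t+1}(P)$.

\emph{The estimate on one corona.} Let $P\in\mc C(Q)$ and $K\in\D_{t+1}(P)$. A cube $P'\in\mc L$ that meets $K$ either contains $P$ or is contained in $K$. Functions in the range of $T_{P'}$ are constant on $K$ in the first case, and have mean zero on $K$ in the second. Summing over $P'\in\mc L$ with $P\subseteq P'\subseteq Q$, we get
\begin{equation}\label{partial}
\sum_{P'}T_{P'}u_{P'}=\ang\Gamma_K,\qquad\sum_{P'}|T_{P'}(u\1_{B_{P'}})|\le\ang\Psi_K\qquad\text{on }K .
\end{equation}
The cubes $P\in\mc C(Q)$ containing a point $x$ form a decreasing chain, and $x\in A_P$ is possible only if $P$ is the last cube of the chain. Apply \eqref{partial} to those $P$ for which $x\notin A_P$. If the chain is infinite, pass to the limit by martingale convergence. We obtain, a.e. on $Q$,
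\begin{equation}\label{piece 1}
\Big|\sum_{P\in\mc C(Q)}\1_{P\setminus A_P}T_P(u\1_{P\setminus B_P})\Big|\le40 .
\end{equation}
In cases (b) and (c) we also have
\begin{equation}\label{piece 2}
\sum_{P\in\mc C(Q)}\1_{P\setminus A_P}|T_P(u\1_{B_P})|\le8M_1,\qquad\sum_{P\in\mc C(Q)}\1_{A_P}|T_P(u\1_{P\setminus B_P})|\le16M_\infty .
\end{equation}
The first bound follows from \eqref{partial} in the same way. The second holds because the sets $A_P$ are disjoint and $|u_P|\le16$. In case (c) we have $|T_P(u\1_{B_P})|\le M\ang{|u|}_P$, so that
\begin{equation}\label{piece 3}
\sum_{P\in\mc C(Q)}\1_{A_P}|T_P(u\1_{B_P})|\le8M .
\end{equation}

Consider an entry $(J,K)$ belonging to $P\in\mc C(Q)$. In case (a), put it in $\mc E$ if $J$ is heavy or $K$ is large. In case (b), put it in $\mc E$ if $J$ is heavy and $K$ is large. In case (c), put no entry in $\mc E$. The remaining entries are exactly those estimated by \eqref{piece 1}, by \eqref{piece 1}--\eqref{piece 2}, and by \eqref{piece 1}--\eqref{piece 3}, respectively. After multiplying by $D$, we see that their contribution to $Tf$ lies in $(C-d^2)\dang f_Q\1_Q$.

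\emph{Iteration.} Let $\mc S_{\mc L}$ be the stopping family generated by $Q_*$. Sum over its coronas, add \eqref{top}, and sum over the lattices. The families $\mc S_{\mc L}$ are disjoint from each other, so \eqref{new dom} holds for every $\mc S\supset\bigcup_{\mc L}\mc S_{\mc L}$.

For each $\mc L$ we add two more families to $\mc S$: the heavy cubes $J\in\D_{s+1}(P)$ and the large cubes $K\in\D_{t+1}(P)$, where $P\in\mc C(Q)$ and $Q\in\mc S_{\mc L}$. Such a cube $J$ is a union of cubes $R\in\ch(P)\cap\mc R(Q)$. Let $E_J$ be the union of the corresponding sets $E_R$. Each $R$ determines $P$ and $J$, so the sets $E_J$ are disjoint, and the first family is $\frac12$-sparse. The same argument applies to the second.

Finally, the assumption $f\in L^2$ serves only to make the series for $Tf$ converge a.e. In (b) and (c) the sum over $\mc E$ has finitely many nonzero terms at almost every point, so the proof itself gives this convergence for $f\in L^1$.
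\end{proof}

\begin{remark}\label{balanced}
The shifts of \cite{BBDPW} have blocks $T_P=\sum c_{I,I'}\ang{\cdot,h_I}h_{I'}$, where $I\in\D_s(P)$, $I'\in\D_t(P)$ and $|c_{I,I'}|\le1$. In this remark, constants may depend on $n$, $s$, $t$ and the balanced pair. The products $\|h_I\|_\infty\|h_{I'}\|_1$ and $\|h_I\|_1\|h_{I'}\|_\infty$ are then bounded, so $M_1,M_\infty\lesssim1$. Also
\[
|\tau_{J,K}|\le\|h_{\widehat J}\|_1\|h_{\widehat K}\|_1\lesssim\sqrt{m(J)m(K)} .
\]
Thus Theorem \ref{thm A}(b) gives \eqref{old dom}. The cubes that contain $Q_0$, of which there are at most $\kappa$, can be replaced there by $Q_0$. For atomless $\mu$, a finite union of sparse families is sparse \cite{Hanninen}. Applying \eqref{kernel} to each entry gives $\fB\lesssim[W]_{A_p^{s+t}}^{1/p}$, directly from the definition in \cite[Section 2.3]{BBDPW}. Hence Corollary \ref{cor} gives \eqref{old weighted}.
\end{remark}

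\section{Matrix weighted estimates}\label{sec 4}

We now prove \eqref{upper}. The estimate is invariant under $(T,W,p)\mapsto(T^*,V,p')$, so we assume that $p\ge2$. It suffices to treat one $T^{\mc L}$, without the factor $\kappa$. Deleting blocks does not increase $\fB$ or $\fC$, so we may assume that only finitely many blocks are nonzero. The operator is then a direct sum over maximal cubes, and we may assume that all its blocks belong to $\mc L(Q_*)$ for a single $Q_*\in\mc L$. Fix $f$ and $g$, and write $\omega=[W]^{1/p}$.

\subsection{The stopping time decomposition}\label{stopping}
For $Q\in\mc L(Q_*)$ define on $Q$, with $0/0=0$,
\[
u=\frac{\mc V_Q^{-1}f}{F_Q},\qquad v=\frac{\mc W_Q^{-1}g}{G_Q},\qquad\Theta=|u|+|v|+|W^{1/p}\mc W_Q^{-1}|^p+|W^{-1/p}\mc V_Q^{-1}|^{p'} .
\]
There is $a=a(p,d)$ with $\ang\Theta_Q\le a/2$. Let $\mc R(Q)$ be the maximal cubes $R\in\mc L(Q)$ with $\ang\Theta_R>a$, and let $\mc S$ be the stopping family generated by $Q_*$. Thus $\ang\Theta_P\le a$ for $P\in\mc C(Q)$.

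For $P\in\mc C(Q)$ put $\mc R_P=\mc R(Q)\cap\ch(P)$ and $B_P=\bigcup\mc R_P$. Define $u_P$ and $v_P$ by \eqref{uP} with $j=\kappa$. By Lemma \ref{good part},
\begin{equation}\label{uv}
|u_P|,|v_P|\le2a,\qquad\sum_{P\in\mc C(Q)}\big(\|u_P\|_2^2+\|v_P\|_2^2\big)\lesssim\mu(Q).
\end{equation}
Let $f_P=F_Q\mc V_Qu_P$ and $g_P=G_Q\mc W_Qv_P$. Then $\DD_Pf=\DD_P(f_P+f\1_{B_P})$, and likewise for $g$. Therefore
\[
|\ang{Tf,g}|\le\sum_{Q\in\mc S}(\mathrm I_Q+\mathrm{II}_Q+\mathrm{III}_Q+\mathrm{IV}_Q),
\]
where, with sums over $P\in\mc C(Q)$,
\begin{align*}
\mathrm I_Q&=\sum_P|\ang{T_Pf_P,g_P}|,&\mathrm{II}_Q&=\sum_P|\ang{T_P(f\1_{B_P}),g\1_{B_P}}|,\\
\mathrm{III}_Q&=\sum_P|\ang{T_P(f\1_{B_P}),g_P}|,&\mathrm{IV}_Q&=\sum_P|\ang{T_Pf_P,g\1_{B_P}}| .
\end{align*}
Define $x_Q,y_Q\ge0$ by
\[
x_Q^p=\sum_{R\in\mc R(Q)\cup\{Q\}}F_R^p\mu(R),\qquad y_Q^{p'}=\sum_{R\in\mc R(Q)\cup\{Q\}}G_R^{p'}\mu(R).
\]
By H\"older's inequality and \eqref{FG},
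\begin{equation}\label{xy}
\sum_{Q\in\mc S}x_Qy_Q\lesssim[W]^\nu\|f\|_{L^p(W)}\|g\|_{L^{p'}(V)} .
\end{equation}

\subsection{Estimates on a single corona}

\begin{lemma}\label{three terms}
We have $\mathrm I_Q\lesssim\omega x_Qy_Q$ and $\mathrm{II}_Q\lesssim\fB x_Qy_Q$. If $p>2$, then $\mathrm{III}_Q\lesssim\fC\omega x_Qy_Q$.
\end{lemma}

\begin{proof}
The blocks commute with constant matrices and are contractions on $L^2(\mu)$. By \eqref{uv},
\[
\mathrm I_Q\le|\mc W_Q\mc V_Q|F_QG_Q\sum_P\|u_P\|_2\|v_P\|_2\lesssim\omega F_QG_Q\mu(Q)\le\omega x_Qy_Q .
\]

For every cube $R$ and every $e\in\R^d$,
\[
|\mu(R)\ang f_R\cdot e|\le\mu(R)F_R|\mc V_Re|\sim F_R\mu(R)^{1/p}\|e\1_R\|_{L^{p'}(V)} .
\]
By the Hahn--Banach theorem, there is a function supported in $R$ with average $\ang f_R$ and with $L^p(W)$ norm $\lesssim F_R\mu(R)^{1/p}$. Similarly, there is one with average $\ang g_R$ and with $L^{p'}(V)$ norm $\lesssim G_R\mu(R)^{1/p'}$. Substituting these for $f$ and $g$ on each $R\in\mc R_P$ does not change $\mathrm{II}_Q$. Hence
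\[
\mathrm{II}_Q\lesssim\fB\sum_P\Big(\sum_{R\in\mc R_P}F_R^p\mu(R)\Big)^{1/p}\Big(\sum_{R\in\mc R_P}G_R^{p'}\mu(R)\Big)^{1/p'}\le\fB x_Qy_Q .
\]

For the third term, let $\lambda>\fC$ and assume that $x_Q>0$. With $e$ running over the columns of $\mc V_Q^{-1}$,
\begin{equation}\label{III}
\mathrm{III}_Q\lesssim\omega G_Q\sum_e\sum_P\int|T_P((f\cdot e)\1_{B_P})|\,|v_P|\,d\mu .
\end{equation}
Fix $e$ and put $\sigma=\sigma_e$, so that $\ang\sigma_P\le a$ for $P\in\mc C(Q)$. In \eqref{III} we may replace $(f\cdot e)\1_{B_P}$ by
\[
\phi_P=\sum_{R\in\mc R_P}\frac{\ang{f\cdot e}_R}{\ang\sigma_R}\,\sigma\1_R .
\]
Let $\xi=x_Q\mu(Q)^{-1/p}\ge F_Q$. Since $|\ang{f\cdot e}_R|\le F_R|\mc V_Re|\sim F_R\ang\sigma_R^{1/p'}$, we have
\[
\sum_P\|\phi_P\|_1\le\int_Q|f\cdot e|\,d\mu\le\xi\mu(Q),\qquad\sum_P\int|\phi_P|^p\sigma^{1-p}d\mu\lesssim\sum_{R\in\mc R(Q)}F_R^p\mu(R)\le\xi^p\mu(Q).
\]
Insert $\phi_P/\xi$ in \eqref{alpha} and use \eqref{carleson}. This gives
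\[
\sum_P\int\Phi\Big(\frac{T_P\phi_P}{\lambda\xi}\Big)d\mu\lesssim\mu(Q).
\]
For $|z|\le2a$ one has $|yz|\le(1+2a)\Phi(y)+z^2$. Together with \eqref{uv}, this shows that the inner sum in \eqref{III} is $\lesssim\lambda\xi\mu(Q)=\lambda x_Q\mu(Q)^{1/p'}$. Let $\lambda\downarrow\fC$.
\end{proof}

\subsection{The remaining term}
To obtain the sharp power for $\mathrm{IV}_Q$, we must treat all coronas together. For $R\in\mc R_P$ with $P\in\mc C(Q)$, let $\gamma_R$ be the constant value of $|T_Pu_P|$ on $R$, and let $k_R=|\mc W_R\mc W_Q^{-1}|$. Set $\gamma_{Q_*}=0$. Since $|\mc W_R\mc V_Q|\lesssim\omega k_R$,
\begin{equation}\label{IV}
\mathrm{IV}_Q\lesssim\omega F_Q\sum_{R\in\mc R(Q)}k_R\gamma_RG_R\mu(R).
\end{equation}
With $e$ running over the columns of $\mc W_Q^{-1}$, we have
\begin{equation}\label{k}
k_R^p\mu(R)\sim\sum_ew_e(R),\qquad w_e(Q)\sim\mu(Q),\qquad\text{and so}\quad\sum_{R\in\mc R(Q)}k_R^p\mu(R)\lesssim\mu(Q).
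\end{equation}
The numbers $\gamma_R$ need not be bounded. However, they satisfy a packing condition whose constant, unlike that in \eqref{packing}, contains no power of $[W]$.

\begin{lemma}\label{gamma}
For all $e\ne0$ and $I\in\mc L(Q_*)$, we have $\sum_{R\in\mc S,\,R\subsetneq I}\gamma_R^pw_e(R)\lesssim\fB^pw_e(I)$.
\end{lemma}

\begin{proof}
For $P\in\mc L(Q_*)$ and $J\in\ch(P)$, let $\beta_J=\int_J|u_P|^2d\mu$. We claim that $\|\beta\|_{\Car}\lesssim1$. Fix $J_0\in\mc L(Q_*)$. Since $\beta_{J_0}\le4a^2\mu(J_0)$, we need only bound $\sum_{P\in\mc L(J_0)}\|u_P\|_2^2$. The cubes $P$ in the same corona as $J_0$ contribute at most $3a^2\mu(J_0)$, by Lemma \ref{good part} applied on $J_0$. The others lie in coronas of cubes $Q\in\mc S$ with $Q\subsetneq J_0$. They contribute $\lesssim\sum_Q\mu(Q)\le2\mu(J_0)$, and the claim follows.

Put $w=w_e$ and $\sigma=w^{1-p'}$. The function $u_P$ is constant on each $J\in\ch(P)$, so multiplying it there by $\sigma/\ang\sigma_J$ does not change $T_Pu_P$. By \eqref{directional}, applied to each component,
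\[
\sum_{R\in\mc R_P}\gamma_R^pw(R)\le\int|T_Pu_P|^pw\,d\mu\lesssim\fB^p\sum_{J\in\ch(P)}\ang\sigma_J^{1-p}\int_J|u_P|^pd\mu\lesssim\fB^p\sum_{J\in\ch(P)}\beta_J\ang\sigma_J^{1-p}.
\]
The last step uses $p\ge2$ and $|u_P|\le2a$. Sum over $P\in\mc L(I)$ and apply Lemma \ref{little}.
\end{proof}

\begin{lemma}\label{fourth}
We have $\sum_{Q\in\mc S}\mathrm{IV}_Q\lesssim\fB[W]^\nu\|f\|_{L^p(W)}\|g\|_{L^{p'}(V)}$.
\end{lemma}

\begin{proof}
We may assume that $0<\fB<\infty$. Write $\gamma_R=\eta_R\max\{\gamma_R,\fB\}$, where $\eta_R=\min\{\gamma_R/\fB,1\}$. By \eqref{k} and Lemma \ref{gamma},
\[
\sum_{R\in\mc R(Q)}k_R^p\max\{\gamma_R,\fB\}^p\mu(R)\lesssim\fB^p\mu(Q).
\]
Apply H\"older's inequality to \eqref{IV}, first in $R$ and then in $Q$:
\begin{equation}\label{IV sum}
\sum_{Q\in\mc S}\mathrm{IV}_Q\lesssim\omega\fB\Big(\sum_{Q\in\mc S}F_Q^p\mu(Q)\Big)^{1/p}\Big(\sum_{R\in\mc S}\eta_R^{p'}G_R^{p'}\mu(R)\Big)^{1/p'} .
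\end{equation}
Since $\eta_R\le1$, Lemma \ref{gamma} gives $\sum_{R\in\mc S,\,R\subseteq I}\eta_R^pw_e(R)\lesssim w_e(I)$, now with $R=I$ allowed. As $p'\le p$, H\"older's inequality and \eqref{packing} yield
\[
\sum_{R\in\mc S,\ R\subseteq I}\eta_R^{p'}w_e(R)\lesssim[W]^{1-p'/p}w_e(I).
\]
By Lemma \ref{embedding}, the last factor in \eqref{IV sum} is $\lesssim[W]^{1/p'-1/p}\|g\|_{L^{p'}(V)}$. The gain $[W]^{-1/p}$ cancels $\omega$, and the first estimate in \eqref{FG} completes the proof.
\end{proof}

\begin{proof}[Proof of \eqref{upper}]
For $p>2$, combine Lemmas \ref{three terms} and \ref{fourth} with \eqref{xy}. For $p=2$, note that the decomposition is symmetric under $(T,W,f,g)\mapsto(T^*,V,g,f)$, which exchanges $\mathrm{III}_Q$ and $\mathrm{IV}_Q$. Thus Lemma \ref{fourth} bounds $\sum_Q\mathrm{III}_Q$ as well.
\end{proof}

\subsection{Scalar weights}

\begin{proof}[Proof of Corollary \ref{cor}]
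Since $\fC\le1$, only the statement for $d=1$ is not contained in Theorem \ref{thm B}. By duality let $p\ge2$, and write $w$ and $\sigma$ for $W$ and $V$. Now $\gamma_R\le2a$, so \eqref{IV} and \eqref{k} give $\mathrm{IV}_Q\lesssim\omega x_Qy_Q$. This step works for every $p$, so by symmetry $\mathrm{III}_Q\lesssim\omega x_Qy_Q$. It remains to prove \eqref{xy} with $1/p'$ in place of $\nu$. Normalize $\|f\|_{L^p(w)}=\|g\|_{L^{p'}(\sigma)}=1$.

For $Q\in\mc S$, let $m_Q$ and $n_Q$ be the maxima of $\ang{|f|}_{Q'}/\ang\sigma_{Q'}$ and $\ang{|g|}_{Q'}/\ang w_{Q'}$ over $Q'\in\mc S$ containing $Q$. By Doob's inequality, $\sup_Qm_Q\1_Q$ has norm $\lesssim1$ in $L^p(\sigma)$, and $\sup_Qn_Q\1_Q$ has norm $\lesssim1$ in $L^{p'}(w)$. Since $F_R^p\mu(R)\le m_R^p\sigma(R)$,
\[
x_Q\le2m_Q\sigma(Q)^{1/p}+x_Q',\qquad\text{where}\quad(x_Q')^p=\sum_{R\in\mc R(Q)}(m_R^p-m_Q^p)\sigma(R).
\]
Telescoping gives $\sum_Q(x_Q')^p\lesssim1$. Likewise $y_Q\le2n_Qw(Q)^{1/p'}+y_Q'$ with $\sum_Q(y_Q')^{p'}\lesssim1$. Hence
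\[
x_Qy_Q\le x_Q'y_Q+x_Qy_Q'+4m_Qn_Q\sigma(Q)^{1/p}w(Q)^{1/p'} .
\]
By \eqref{FG}, the first two terms sum to $\lesssim[w]^{1/p'}+[w]^{1/(p(p-1))}$. For the third we argue as in \cite{Moen}. We have $\mu(Q)\le2\mu(E_Q)\le2w(E_Q)^{1/p}\sigma(E_Q)^{1/p'}$ and $w(Q)^{1/p}\sigma(Q)^{1/p'}\le[w]^{1/p}\mu(Q)$. Thus the ratios $A_1=w(Q)/w(E_Q)\ge1$ and $A_2=\sigma(Q)/\sigma(E_Q)\ge1$ satisfy $A_1A_2^{p-1}\le2^p[w]$. Since $p\ge2$,
\[
A_1^{1/p'}A_2^{1/p}\le(A_1A_2^{p-1})^{1/p'}\lesssim[w]^{1/p'} .
\]
The third terms therefore sum to $\lesssim[w]^{1/p'}\sum_Qm_Q\sigma(E_Q)^{1/p}n_Qw(E_Q)^{1/p'}\lesssim[w]^{1/p'}$.
\end{proof}

\section{Necessity and sharpness}\label{sec 5}

\subsection{Necessity of the block and Carleson conditions}
In this subsection, constants may also depend on an upper bound for the $A_p$ characteristic.

\begin{lemma}\label{analysis}
Let $p>2$, let $w\in A_p$ be scalar, and put $\sigma=w^{1-p'}$ and $s_P=\ang\sigma_P^{1/p'}$. Fix $Q_*\in\mc L$.
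\begin{enumerate}
\item For $h\in L^p(w)$, we have $\sum_{P\in\mc L(Q_*)}\int\Phi(\DD_Ph/s_P)\,d\mu\lesssim\mu(Q_*)+\|h\|_{L^p(w)}^p$.
\item Let $\psi_P$ be supported in $P$, for finitely many $P\in\mc L(Q_*)$, and put
\begin{equation}\label{cP}
c_P=s_P^{-1}\|\psi_P\|_1+\|\psi_P\|_{L^p(w)}^p .
\end{equation}
If $\|c\|_{\Car}\le2$, then $\|\sum_P\DD_P\psi_P\|_{L^p(w)}^p\lesssim\mu(Q_*)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For locally integrable $h$, run the construction of Section \ref{stopping} with $d=1$ and $f=g=h$. For $P\in\mc C(Q)$ we have $\ang\sigma_P\le a\ang\sigma_Q$ and $s_P^p\ge\ang w_P^{-1}\ge(a\ang w_Q)^{-1}\gtrsim s_Q^p$. Thus $s_P\sim s_Q$. Moreover,
\begin{equation}\label{Dh}
\DD_Ph=\ang{|h|}_Qu_P+\sum_{R\in\mc R_P}\ang h_R\1_R .
\end{equation}

(a) Use $\Phi(y+z)\le4y^2+2|z|$ and \eqref{uv}. The corona of $Q$ contributes $\lesssim(F_Q^2+F_Q)\mu(Q)\lesssim(1+F_Q^p)\mu(Q)$. Now sum over $Q$, using sparseness and \eqref{FG}.

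(b) Let $\|h\|_{L^{p'}(\sigma)}=1$. We have $s_Q\ang{|h|}_Q\lesssim G_Q$ for every cube $Q$. Also
\[
\sum_{P\in\mc C(Q)}\|\psi_P\|_1\lesssim s_Q\mu(Q),\qquad\|\psi_P\1_R\|_1\le s_R\mu(R)^{1/p'}\|\psi_P\1_R\|_{L^p(w)} .
\]
Hence \eqref{Dh} gives
\[
\sum_P|\ang{\psi_P,\DD_Ph}|\lesssim\sum_{Q\in\mc S}G_Q\mu(Q)+\sum_P\sum_{R\in\mc R_P}G_R\mu(R)^{1/p'}\|\psi_P\1_R\|_{L^p(w)} .
\]
By H\"older's inequality and \eqref{FG}, this is $\lesssim(\mu(Q_*)+\sum_Pc_P)^{1/p}\lesssim\mu(Q_*)^{1/p}$.
\end{proof}

\begin{proof}[Proof of \eqref{lower}]
We have $T_P=T\Delta_P^s$, and $\Delta_P^s$ is a difference of two direct sums of operators $\E_J$. This gives the bound for $\fB$.

For $\fC$ we may assume that $p>2$ and $0<\|T\|_{L^p(W)}<\infty$. Fix $e\ne0$ and a lattice $\mc L$. Put $\sigma=\sigma_e$ and $w=\sigma^{1-p}$, so that $[w]_{A_p}\le[W]$. We have $T^{\mc L}=T\Pi$, where $\Pi=\sum_{P\in\mc L}\Delta_P^s$. This is a shift of complexity $(0,0)$ with $M_1\le2$ and with blocks of norm at most $2[W]^{1/p}$ on $L^p(w)$. It is therefore bounded on $L^p(w)$, by \eqref{upper}. By \eqref{directional}, the norms of $T^{\mc L}$ and of all $T_P$ on $L^p(w)$ are at most some $N\sim\|T\|_{L^p(W)}$.

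Let $\lambda\ge N$, and suppose that $\{\alpha_P(\sigma,\lambda)\}_{P\in\mc L}$ has Carleson norm greater than $1$. We shall show that $\lambda\lesssim N$. Take near maximizers $\phi_P$ in \eqref{alpha} and put $\psi_P=s_P\phi_P$. With $c_P$ as in \eqref{cP}, we obtain a finite family of cubes $P\in\mc L$ such that
\[
b_P:=\int\Phi\Big(\frac{T_P\psi_P}{\lambda s_P}\Big)d\mu>c_P,\qquad\|b\|_{\Car}>1 .
\]
By H\"older's inequality,
\[
b_P\le\frac{\|T_P\psi_P\|_1}{\lambda s_P}\le\frac{Nc_P^{1/p}\sigma(P)^{1/p'}}{\lambda s_P}\le b_P^{1/p}\mu(P)^{1/p'},
\]
so $b_P\le\mu(P)$. Deleting one cube from the family therefore lowers $\|b\|_{\Car}$ by at most $1$, and we can arrange that $1<\|b\|_{\Car}\le2$.

Choose $Q_*\in\mc L$ with $\sum_{P\subseteq Q_*}b_P>\mu(Q_*)$, and put $h=N^{-1}T^{\mc L}\sum_{P\subseteq Q_*}\DD_P\psi_P$. Since $\|c\|_{\Car}\le2$, Lemma \ref{analysis}(b) gives $\|h\|_{L^p(w)}^p\lesssim\mu(Q_*)$. We have $T_P\psi_P=N\DD_Ph$, and $\Phi(\theta y)\le\theta\Phi(y)$ for $0\le\theta\le1$. Lemma \ref{analysis}(a) now gives
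\[
\mu(Q_*)<\sum_{P\subseteq Q_*}b_P\le\frac N\lambda\sum_{P\in\mc L(Q_*)}\int\Phi\Big(\frac{\DD_Ph}{s_P}\Big)d\mu\lesssim\frac N\lambda\,\mu(Q_*).
\]
Thus $\lambda\lesssim N$.

It follows that for some $\lambda\sim\|T\|_{L^p(W)}$, independent of $e$, the Carleson norm of $\alpha_P(\sigma_e,\lambda)$ is at most $1$ on each lattice, and at most $\kappa$ on $\D$. Since $\alpha_P(\sigma,\kappa\lambda)\le\alpha_P(\sigma,\lambda)/\kappa$, we get $\fC\le\kappa\lambda$. This completes the proof of Theorem \ref{thm B}.
\end{proof}

\subsection{A family of measures}
Parts (a) and (c) of Theorem \ref{thm C} use the same tree. Fix an integer $L\ge2$ and $0<\epsilon<1$. Declare $[0,1)$ \emph{active of level $0$}, with mass $1$. If $P$ is active of level $k<L$, give equal mass to its halves $P_\pm$. The right half of $P_\pm$ is active of level $k+1$ and has mass $\epsilon\mu(P_\pm)$. On the left half of $P_\pm$, and on the active intervals of level $L$, the mass is spread uniformly. Outside $[0,1)$ we use Lebesgue measure.

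For $P$ active of level $k<L$, let $Y_P$ be the union of its two active grandchildren, and put
\[
Z_P=P\setminus Y_P,\qquad r_P=\1_{P_+}-\1_{P_-},\qquad\delta_P\phi=\ang\phi_{Y_P}-\ang\phi_{Z_P} .
\]
Then $\delta_P=\delta_P\Delta_P^1$. Our shifts will have nonzero blocks only at these $P$. Let $\Omega_k$ be the union of the sets $Z_P$ of level $k<L$, and let $\Omega_L$ be the union of the active intervals of level $L$. If $I$ is an active interval of level $k<L$, or a half of one, then
\begin{equation}\label{levels}
\frac{\mu(I\cap\Omega_j)}{\mu(I)}=(1-\epsilon)\epsilon^{j-k}\quad(k\le j<L),\qquad\frac{\mu(I\cap\Omega_L)}{\mu(I)}=\epsilon^{L-k}.
\end{equation}
On all other dyadic subintervals of $[0,1)$, our weights will be constant.

\subsection{Sharpness for matrix weights}
The tree and the growth rates below follow the pattern of \cite{DPTV,JQWX}. We use shears in place of their rotations, which reduces the computation to a scalar commutator. This link between triangular weights and commutators is known from \cite{GPTV,IPT}.

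\begin{proof}[Proof of Theorem \ref{thm C}\textup{(a)}]
By duality let $p\ge2$. Set
\[
\epsilon=1/A,\qquad\ell=L^{1/(p-1)}\le L,\qquad\theta=\exp(-1/\ell),\qquad\zeta=\theta^{1/p'}/\epsilon>4,
\]
and define
\[
T_P\phi=\tfrac12(\delta_P\phi)\,r_P\,(\1_{Y_P}-\epsilon).
\]
These blocks have complexity $(1,1)$. They are contractions on $L^1(\mu)$ and $L^\infty(\mu)$, and hence on $L^2(\mu)$. Their kernels are bounded by $A/\mu(P)$, so \eqref{kernel} gives $\fB\le A[W]^{1/p}$ for every weight.

On $\Omega_k$ put $w_1=\epsilon^{-k}$ and $w_2=(\epsilon/\theta)^{k(p-1)}$. Outside $[0,1)$ put $w_1=w_2=1$. Let $\sigma_i=w_i^{1-p'}$. Let $b_k=\ell^{-1/p'}\zeta^{-k}$ and $b=\sum_Pb_{k(P)}r_P$, where $k(P)<L$ is the level of $P$. Define
\[
U=\begin{pmatrix}w_1^{1/p}&bw_1^{1/p}\\0&w_2^{1/p}\end{pmatrix},\qquad W=(U^*U)^{p/2}.
\]
Then $|W^{1/p}e|=|Ue|$ and $|W(x)^{1/p}W(y)^{-1/p}|=|U(x)U(y)^{-1}|$. The matrix $U(x)U(y)^{-1}$ is triangular, with diagonal entries $w_i(x)^{1/p}w_i(y)^{-1/p}$ and corner entry $w_1(x)^{1/p}(b(x)-b(y))w_2(y)^{-1/p}$. The $A_p$ expression of $W$ on an interval $I$ is therefore at most a constant times
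\begin{equation}\label{Ap triangular}
\ang{w_1}_I\ang{\sigma_1}_I^{p-1}+\ang{w_2}_I\ang{\sigma_2}_I^{p-1}+(\operatorname{osc}_Ib)^p\ang{w_1}_I\ang{\sigma_2}_I^{p-1}.
\end{equation}
For $I$ as in \eqref{levels},
\[
\ang{w_1}_I\lesssim L\epsilon^{-k},\quad\ang{\sigma_1}_I^{p-1}\le\epsilon^k,\quad\ang{w_2}_I\le(\epsilon/\theta)^{k(p-1)},\quad\ang{\sigma_2}_I\lesssim\ell(\theta/\epsilon)^k,\quad\operatorname{osc}_Ib\le3b_k .
\]
The same bounds hold with $k=0$ when $I\supset[0,1)$. Each term of \eqref{Ap triangular} is thus $\lesssim L$, and $[W]\lesssim L$.

Let $\phi=\sum_{k=0}^L\zeta^k\1_{\Omega_k}$ and $f=(-b\phi,\phi)$. Then $\|f\|_{L^p(W)}^p=\int\phi^pw_2\,d\mu\le L+1$, and
\[
\|Tf\|_{L^p(W)}\ge\|bT\phi-T(b\phi)\|_{L^p(w_1)} .
\]
Let $P$ have level $k<L$. On $P$, the function $b$ differs by a constant from $b^P=\sum_{P'\subseteq P}b_{k(P')}r_{P'}$. By \eqref{levels}, the sets $\Omega_j$ meet the two halves of each $P'$ in equal measure, so $\delta_P(b^P\phi)=0$. Consequently
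\begin{equation}\label{commutator}
bT_P\phi-T_P(b\phi)=\tfrac12(\delta_P\phi)\,b^Pr_P\,(\1_{Y_P}-\epsilon).
\end{equation}
As $\zeta>4$, we have $\frac23b_k\le b^Pr_P\le\frac43b_k$ on $P$, and $\ang\phi_{Z_P}\le\frac14\ang\phi_{Y_P}$. Thus
\[
b_k\,\delta_P\phi\sim b_k\zeta^{k+1}\sum_{i=0}^{L-k-1}\theta^{i/p'}\sim A\ell^{-1/p'}\min\{\ell,L-k\}.
\]
Consider a point of $\Omega_j$ with $j\ge L/2$. There, the terms \eqref{commutator} of level $k<j$ are positive, and those with $k<L/2$ are $\gtrsim A\ell^{1/p}$. The only possible negative term has level $j$ and size $\lesssim\ell^{1/p}$. For large $L$ the sum is therefore $\gtrsim AL\ell^{1/p}$. Since $w_1(\Omega_j)\sim1$, we get
\[
\|T\|_{L^p(W)}\gtrsim AL\ell^{1/p}=AL^{1/p+\nu}.\qedhere
\]
\end{proof}

\subsection{The Carleson condition cannot be omitted}

\begin{proof}[Proof of Theorem \ref{thm C}\textup{(c)}]
By duality let $p>2$. Take $\rho=4^{-L}$ and $\epsilon=1-\rho$, and define
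\[
T_P\phi=L^{1/p'}\rho\,(\delta_P\phi)\,r_P .
\]
These blocks have complexity $(1,0)$, and $\|T_P\|_{L^q(\mu)}\le2L\rho^{1/q'}$. This is bounded in $L$ for each $q>1$, and is at most $1$ for $q=2$.

Let $\Omega'=\bigcup_{k<L}\Omega_k$. Put $\sigma=(L\rho)^{-1}$ on $\Omega'$ and $\sigma=1$ elsewhere, and let $w=\sigma^{1-p}\le1$. For $I$ as in \eqref{levels} we have $\mu(I\cap\Omega')\le L\rho\mu(I)$, so $\ang\sigma_I\le2$. Hence $[w]_{A_p}\le2^{p-1}$. Since $\mu(Z_P)=\rho\mu(P)$ and $\sigma(Z_P)=\mu(P)/L$,
\[
\|T_P\|_{L^p(w)}\le L^{1/p'}\rho\,\mu(P)^{1/p}\Big(\frac{\sigma(Z_P)^{1/p'}}{\mu(Z_P)}+\frac{\sigma(Y_P)^{1/p'}}{\mu(Y_P)}\Big)\le1+4L\rho\le2 .
\]

Let $f=\sigma\1_{\Omega'}$, so that $\|f\|_{L^p(w)}\le1$. We have $\ang f_{Z_P}=(L\rho)^{-1}$ and $\ang f_{Y_P}\le1$. Thus $T_Pf=-c_kr_P$, where $c_k\ge\frac12L^{-1/p}$ depends only on the level $k$ of $P$. On $\Omega_L$, with normalized measure, the functions $\sum_{k(P)=k}r_P$, $0\le k<L$, are independent symmetric signs. Moreover $w=1$ on $\Omega_L$ and $\mu(\Omega_L)\ge\frac12$. Therefore
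\[
\|Tf\|_{L^p(w)}\ge2^{-1/p}\Big(\sum_{k<L}c_k^2\Big)^{1/2}\ge\tfrac14L^{\frac12-\frac1p}.
\]

Now place the construction with parameter $L$ on $[L,L+1)$, for every $L\ge2$. We still have $[w]_{A_p}\le2^{p-1}$, because $w\le1$ and $\sigma$ has average at most $2$ on each unit dyadic interval. The resulting shift has $\fB\le2$ and is unbounded on $L^p(w)$. By \eqref{unweighted}, it is bounded on $L^q(\mu)$ for all $1<q<\infty$.
\end{proof}

\begin{remark}\label{or and}
This shift does not satisfy the conclusion of Theorem \ref{thm A}(b) with any constant $C$ independent of $f$ and $Q_0$. Indeed, testing a block on $\sigma\1_J$ and $w\1_K$ gives
\[
|\tau_{J,K}\ang f_J\ang g_K|\le\fB F_J\mu(J)^{1/p}G_K\mu(K)^{1/p'},
\]
and each interval occurs in boundedly many entries. The convex body term of $Q$, paired with $g$, is at most $[w]_{A_p}^{1/p}F_QG_Q\mu(Q)$. By \eqref{FG}, such a domination would make $T$ bounded on $L^p(w)$.
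\end{remark}

\subsection{Sharpness for scalar weights}
The last example is related in spirit to the failure of the sharp lower square function estimate for nonhomogeneous filtrations \cite{DIPTV}.

\begin{proof}[Proof of Theorem \ref{thm C}\textup{(b)}]
Let $n_0=L(2L+1)$. Cut $[0,1)$ into the pieces $[2^{-j},2^{1-j})$, $1\le j<n_0$, and $[0,2^{1-n_0})$. Going from right to left, arrange them in $L$ groups. The $k$-th group consists of $L$ consecutive pairs $(J,R)$, followed by one piece $B_k$. Let $\mu$ be uniform and $w$ constant on each piece, with
\[
\mu(B_k)=2^{-k},\quad\mu(J)=\frac{2^{-k}}{L^2},\quad\mu(R)=\frac{2^{-k}}{L^3},\qquad w(B_k)=4^{-k},\quad w(J)=w(R)=\frac{4^{-k}}L .
\]
Outside $[0,1)$ use Lebesgue measure and $w=1$. For $\sigma=w^{-1}$ we get $\sigma(B_k)=1$, $\sigma(J)=L^{-3}$ and $\sigma(R)=L^{-5}$. If $I=[0,2^{-j})$ is a union of pieces and its rightmost piece is in group $k$, then
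\[
\mu(I)\sim2^{-k},\qquad w(I)\lesssim4^{-k},\qquad\sigma(I)\lesssim L .
\]
The weight is nonconstant only on dyadic intervals of this kind and on ancestors of $[0,1)$. It follows that $[w]_{A_2}\lesssim L$.

Let $h_I$ be the Haar function of $I$, normalized in $L^2(\mu)$. Its modulus on a child $I_\pm$ is comparable to $\min\{\mu(I_+),\mu(I_-)\}^{1/2}/\mu(I_\pm)$. Define
\[
Tf=\sum_{(J,R)}\ang{f,h_{\widehat J}}\,h_{\widehat R}.
\]
Since $\widehat R$ is the left half of $\widehat J$, this is a shift of complexity $(0,1)$. For a pair in group $k$,
\[
\|h_{\widehat J}\|_{L^2(\sigma)}^2\lesssim\frac{\sigma(J)}{\mu(J)}+4^kL\mu(J)\lesssim\frac{2^k}L,\qquad\|h_{\widehat R}\|_{L^2(w)}^2\lesssim\frac{w(R)}{\mu(R)}+\mu(R)\lesssim2^{-k}L^2 .
\]
Hence $\fB^2\lesssim L$.

Let $f=\sum_k\sigma\1_{B_k}$, so that $\|f\|_{L^2(w)}^2=L$. For a pair in group $k$ we have $|\ang{f,h_{\widehat J}}|\sim2^{k/2}(L-k+1)/L$. If $k\le L/2$, the term of this pair has size $\sim2^kL^{3/2}$ on $R$. The terms of later pairs vanish on $R$. An earlier pair in group $i\le k$ contributes $\lesssim2^iL^{-3/2}$ there, so the earlier pairs together contribute $\lesssim2^kL^{-1/2}$. For large $L$ we conclude that $\int_R|Tf|^2w\,d\mu\gtrsim L^2$. There are $\sim L^2$ such pairs, so $\|Tf\|_{L^2(w)}^2\gtrsim L^4$ and $\|T\|_{L^2(w)}\gtrsim L^{3/2}$.
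\end{proof}

\begin{thebibliography}{BBDPW26}

\bibitem[BBDPW26]{BBDPW}
F. Benito-de la Cigo\~na, T. Borges, F. D'Emilio, M. Pasquariello, and N. A. Wagner.
Matrix weighted $L^p$ estimates in the nonhomogeneous setting.
\emph{Adv. Math.}, 492, 2026. Numbering as in arXiv:2506.15570.

\bibitem[BCPW24]{BCPW}
T. Borges, J. M. Conde Alonso, J. Pipher, and N. A. Wagner.
Commutator estimates for Haar shifts with general measures.
arXiv:2409.01155, 2024.

\bibitem[BCTW19]{BCTW}
K. Bickel, A. Culiuc, S. Treil, and B. D. Wick.
Two weight estimates with matrix measures for well localized operators.
\emph{Trans. Amer. Math. Soc.}, 371:6213--6240, 2019.

\bibitem[Bez08]{Beznosova}
O. V. Beznosova.
Linear bound for the dyadic paraproduct on weighted Lebesgue space $L_2(w)$.
\emph{J. Funct. Anal.}, 255:994--1007, 2008.

\bibitem[CIM18]{CIM}
D. Cruz-Uribe, J. Isralowitz, and K. Moen.
Two weight bump conditions for matrix weights.
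\emph{Integral Equations Operator Theory}, 90:Paper No. 36, 2018.

\bibitem[CPW24]{CPW}
J. M. Conde-Alonso, J. Pipher, and N. A. Wagner.
Balanced measures, sparse domination and complexity-dependent weight classes.
\emph{Math. Ann.}, 391:2209--2253, 2024.

\bibitem[DIPTV19]{DIPTV}
K. Domelevo, P. Ivanisvili, S. Petermichl, S. Treil, and A. Volberg.
On the failure of lower square function estimates in the non-homogeneous weighted setting.
\emph{Math. Ann.}, 374:1923--1952, 2019.

\bibitem[DLWW25]{DLWW}
F. D'Emilio, Y. Lin, N. A. Wagner, and B. D. Wick.
Paraproduct sparse bounds and commutator characterizations without doubling.
arXiv:2510.26505, 2025.

\bibitem[DPTV24]{DPTV}
K. Domelevo, S. Petermichl, S. Treil, and A. Volberg.
The matrix $A_2$ conjecture fails, i.e. $3/2>1$.
Preprint, 2024.

\bibitem[GL26]{GL}
F. Gon\c calves and E. Lorist.
Sharp mixed $A_p$--$A_\infty$ estimates for sparse operators on filtered and nonhomogeneous measure spaces.
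arXiv:2609.20531, 2026.

\bibitem[Gol03]{Goldberg}
M. Goldberg.
Matrix $A_p$ weights via maximal functions.
\emph{Pacific J. Math.}, 211:201--220, 2003.

\bibitem[GPTV04]{GPTV}
T. A. Gillespie, S. Pott, S. Treil, and A. Volberg.
Logarithmic growth for weighted Hilbert transforms and vector Hankel operators.
\emph{J. Operator Theory}, 52:103--112, 2004.

\bibitem[H\"an18]{Hanninen}
T. S. H\"anninen.
Equivalence of sparse and Carleson coefficients for general sets.
\emph{Ark. Mat.}, 56:333--339, 2018.

\bibitem[HPTV14]{HPTV}
T. Hyt\"onen, C. P\'erez, S. Treil, and A. Volberg.
Sharp weighted estimates for dyadic shifts and the $A_2$ conjecture.
\emph{J. Reine Angew. Math.}, 687:43--86, 2014.

\bibitem[IPT22]{IPT}
J. Isralowitz, S. Pott, and S. Treil.
Commutators in the two scalar and matrix weighted setting.
\emph{J. Lond. Math. Soc. (2)}, 106:1--26, 2022.

\bibitem[JQWX26]{JQWX}
Y. Jiao, X. Quan, L. Wu, and G. Xie.
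On the matrix $A_p$ conjecture.
arXiv:2609.14584, 2026.

\bibitem[Lac17]{Lacey}
M. T. Lacey.
An elementary proof of the $A_2$ bound.
\emph{Israel J. Math.}, 217:181--195, 2017.

\bibitem[Ler13]{Lerner}
A. K. Lerner.
A simple proof of the $A_2$ conjecture.
\emph{Int. Math. Res. Not. IMRN}, (14):3159--3170, 2013.

\bibitem[LL26]{LL}
A. Laukkarinen and E. Lorist.
Sparse domination implies convex body domination.
arXiv:2608.24802, 2026.

\bibitem[LSMP14]{LSMP}
L. D. L\'opez-S\'anchez, J. M. Martell, and J. Parcet.
Dyadic harmonic analysis beyond doubling measures.
\emph{Adv. Math.}, 267:44--93, 2014.

\bibitem[Moe12]{Moen}
K. Moen.
Sharp weighted bounds without testing or extrapolation.
\emph{Arch. Math. (Basel)}, 99:457--466, 2012.

\bibitem[NPTV17]{NPTV}
F. Nazarov, S. Petermichl, S. Treil, and A. Volberg.
Convex body domination and weighted estimates with matrix weights.
\emph{Adv. Math.}, 318:279--306, 2017.

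\bibitem[NTV08]{NTV}
F. Nazarov, S. Treil, and A. Volberg.
Two weight inequalities for individual Haar multipliers and other well localized operators.
\emph{Math. Res. Lett.}, 15:583--597, 2008.

\bibitem[TTV15]{TTV}
C. Thiele, S. Treil, and A. Volberg.
Weighted martingale multipliers in the non-homogeneous setting and outer measure spaces.
\emph{Adv. Math.}, 285:1155--1188, 2015.

\bibitem[Vuo17]{Vuorinen}
E. Vuorinen.
Two-weight $L^p$-inequalities for dyadic shifts and the dyadic square function.
\emph{Studia Math.}, 237:25--56, 2017.

\end{thebibliography}

\end{document}
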